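\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\LET}{\textsc{Lettericity}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\NP}{\textsf{NP}}

\title{Lettericity Is \NP-Complete:\\ A Short Proof from Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lettericity $\ell(G)$ of a graph $G$ is the least number of letters with
which its vertices can be written as a word so that the adjacency of any two
vertices depends only on their letters, read from left to right. Fernau,
German, Mann, and Morawietz, and independently Vatter, recently proved that
deciding whether $\ell(G)\le k$ is \NP-complete.

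We give a shorter proof of this result (Theorem~\ref{thm:np}) by a single
reduction from \VC. Take an $n$-vertex graph $G$ with vertex cover number
$\tau(G)$, replace every vertex by two adjacent twins, and join each twin to a
triangle of its own. The resulting graph has lettericity exactly $2n+\tau(G)$
(Theorem~\ref{thm:reduction}).

The same formula recovers the known lower bound under the Exponential Time
Hypothesis (Theorem~\ref{thm:eth}). It also shows that, unless
$\mathsf{P}=\NP$, lettericity has no polynomial-time approximation scheme, even
on graphs of bounded degree (Theorem~\ref{thm:ptas}).
\end{abstract}

\section{Introduction}\label{sec:intro}

Petkov\v{s}ek~\cite{Pet2002} defined lettericity in his study of
well-quasi-orders on graphs. A word $w_1\cdots w_n$ over an alphabet $\Sigma$
and a \emph{decoder} $D\subseteq\Sigma^2$ describe a graph on $\{1,\ldots,n\}$,
in which $i<j$ are adjacent when $(w_i,w_j)\in D$. The \emph{lettericity} of a
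graph is the fewest letters that suffice to describe it in this way, up to
isomorphism. The complexity of computing this number was open for more than
twenty years. Alecu, Kant\'e, Lozin, and Zamaraev~\cite{AleKLZ2026} showed that
the problem is fixed-parameter tractable in the number of letters and
conjectured that it is \NP-complete. The conjecture now has two proofs.
\begin{itemize}
\item Fernau, German, Mann, and Morawietz~\cite{FerGMM2026} reduce
\textsc{Monotone-NAE3-SAT} to a version of the problem in which the letter of
every vertex is prescribed. They analyze this reduction through the acyclicity
of two auxiliary digraphs. A second reduction then removes the prescription.
\item Vatter~\cite{Vat2026}, whose proof is the shorter of the two, reduces
from the problem of partitioning the edges of a bipartite graph into paths on
four vertices. The hardness of that problem is a theorem of Teypaz and
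Rapine~\cite{TeyRap2008}, obtained by a further reduction from exact cover.
Vatter determines which edges can share a letter in an incidence graph,
constructs matching representations, and transfers the count to an inflated
graph by a lemma that normalizes representations on sets of twins.
\end{itemize}

The purpose of this paper is to show that one direct reduction from \VC{} is
enough (Theorems~\ref{thm:reduction} and~\ref{thm:np}). Each vertex of the
input graph becomes two copies of $K_4$ joined by an edge, and this is the only
gadget. It can be written with two letters if it is wrapped around the gadgets
of its neighbors, and with three letters as a contiguous block. Two adjacent
vertices cannot both be wrapped around each other, so one expects to pay a
third letter exactly on a vertex cover. We confirm this with one explicit word
and three short applications of the same elementary observation
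(Lemma~\ref{lem:between}). There is no intermediate problem and no
normalization of representations, and the only result used without proof is
the \NP-hardness of \VC~\cite{Kar1972}.

As the reduction has linear size and tracks the optimum exactly, it also gives
the lower bound of~\cite{FerGMM2026} under the Exponential Time Hypothesis
(Theorem~\ref{thm:eth}) and hardness of approximation on graphs of bounded
degree (Theorem~\ref{thm:ptas}).

\smallskip\noindent
\emph{Ideas taken from earlier work.}
Lemma~\ref{lem:between} is due to Ferguson~\cite[Lemma~1]{Fer2020}, and
Claim~\ref{cl:two} repeats his argument for matchings~\cite[Lemma~2]{Fer2020}.
Both earlier hardness proofs use cliques to reserve letters. Looking at the
middle one of three twins, as in Claim~\ref{cl:reserved}, comes
from~\cite[Lemma~17]{AleKLZ2026} and~\cite[Proposition~3.1]{Vat2026}. The
constraint on the order in Claim~\ref{cl:independent} is the one behind the
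equality gadget of~\cite{FerGMM2026}. What is new here is the construction and
the resulting formula.

\section{Preliminaries}

\subsection{General Notions}

Graphs are finite and simple. A \emph{vertex cover} of $G$ is a set of vertices
that meets every edge; equivalently, its complement is an independent set. We
write $\tau(G)$ for the minimum size of a vertex cover. \VC{} asks whether
$\tau(G)\le t$ for a given graph $G$ and integer $t$. It is
\NP-complete~\cite{Kar1972}.

\subsection{Notation for the Lettericity Problem}

We use the notation of~\cite{FerGMM2026}. Let $\prec$ be a linear order on the
vertices of a graph $H$, let $\lambda\colon V(H)\to\Sigma$, and let
$D\subseteq\Sigma^2$. We call $(\prec,\lambda,D)$ a \emph{letter
representation} of $H$ over $\Sigma$ if
\[
  pq\in E(H)\iff(\lambda(p),\lambda(q))\in D
  \qquad\text{whenever } p\prec q .
\]
Reading the letters of the vertices in the order $\prec$ gives the \emph{word}
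of the representation. The lettericity $\ell(H)$ is the least possible size of
$\Sigma$, and \LET{} asks whether $\ell(H)\le k$ for a given graph $H$ and
integer $k$. We abbreviate a pair $(a,b)\in\Sigma^2$ to $ab$.

\subsection{Distinguishers}

A vertex $z\notin\{p,q\}$ \emph{distinguishes} $p$ and $q$ if it is adjacent to
exactly one of them.

\begin{lemma}[\cite{Fer2020}]\label{lem:between}
In a letter representation, a vertex that distinguishes two vertices with the
same letter lies between them.
\end{lemma}

\begin{proof}
Let $p$ and $q$ have the letter $a$. If $z$ precedes both, then its adjacency
to each of them is decided by the same pair $(\lambda(z),a)$. If $z$ follows
both, it is decided by $(a,\lambda(z))$. In neither case does $z$ distinguish
them.
\end{proof}

\section{Reduction from Vertex Cover to Lettericity}\label{sec:reduction}

\begin{theorem}\label{thm:reduction}
From any graph $G$ on $n$ vertices, one can construct in polynomial time a
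graph $H$ on $8n$ vertices such that
\[
  \ell(H)=2n+\tau(G).
\]
\end{theorem}

\subsection{Construction of the Graph $H$}

Let $G=(V,E)$. The graph $H$ is built in three steps; see Figure~\ref{fig:H}.
\begin{enumerate}
\item For every $v\in V$, create two adjacent vertices $x_v$ and $y_v$, the
\emph{roots} of $v$.
\item For every $uv\in E$, join both roots of $u$ to both roots of $v$.
\item For every root $r$, create a new triangle $T(r)$ and join its three
vertices to $r$.
\end{enumerate}
The \emph{gadget} of $v$ is the subgraph induced by $x_v$, $y_v$, and their two
triangles. Note that $r$ is the only vertex outside $T(r)$ with a neighbor in
$T(r)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  rt/.style={circle,draw,inner sep=0pt,minimum size=7mm,font=\small},
  pt/.style={circle,fill,inner sep=1.6pt}]
  \foreach \nm/\lab/\sg/\hh in
    {xu/x_u/-1/0.8, yu/y_u/-1/-0.8, xv/x_v/1/0.8, yv/y_v/1/-0.8}{
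    \node[rt] (\nm) at (\sg*0.9,\hh) {$\lab$};
    \node[pt] (p) at (\sg*2.1,\hh+0.5) {};
    \node[pt] (q) at (\sg*2.1,\hh-0.5) {};
    \node[pt] (r) at (\sg*2.9,\hh) {};
    \draw (p)--(q) (q)--(r) (r)--(p) (\nm)--(p) (\nm)--(q) (\nm)--(r);
    \node[font=\small] at (\sg*3.7,\hh) {$T(\lab)$};
  }
  \draw (xu)--(yu) (xv)--(yv) (xu)--(xv) (xu)--(yv) (yu)--(xv) (yu)--(yv);
\end{tikzpicture}
\caption{The graph $H$ when $G$ is a single edge $uv$. The vertex cover $\{u\}$
gives the word $a_v^3b_v\;c_ua_u^3b_u^3c_u\;a_vb_v^3$, which uses five letters.}
\label{fig:H}
\end{figure}

\subsection{Correctness Proof}

\noindent\textbf{Forward Direction.}
Let $C$ be a vertex cover of $G$ and let $I=V\setminus C$. We represent $H$
with $2n+|C|$ letters.

For every $v\in V$, give the letter $a_v$ to the vertices of $T(x_v)$ and the
letter $b_v$ to those of $T(y_v)$. For $v\in I$, reuse $a_v$ for $x_v$ and
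$b_v$ for $y_v$. For $u\in C$, give both roots one additional letter $c_u$.
List the vertices in three parts, the first of which is on the left:
\[
  \bigl(T(x_v),\,y_v\bigr)_{v\in I},\qquad
  \bigl(x_u,\,T(x_u),\,T(y_u),\,y_u\bigr)_{u\in C},\qquad
  \bigl(x_v,\,T(y_v)\bigr)_{v\in I}.
\]
Here $I$, $C$, and the triangles are ordered arbitrarily. The word is
\[
  \prod_{v\in I}a_v^3\,b_v\;\cdot\;
  \prod_{u\in C}c_u\,a_u^3\,b_u^3\,c_u\;\cdot\;
  \prod_{v\in I}a_v\,b_v^3 .
\]
Let $D$ consist of the pairs in the following table.
\begin{center}
\begin{tabular}{l|l|l}
for every & pairs in $D$ & edges produced\\ \hline
$v\in I$ & $a_va_v,\ b_vb_v,\ b_va_v$ & the gadget of $v$\\
$u\in C$ & $a_ua_u,\ b_ub_u,\ c_uc_u,\ c_ua_u,\ b_uc_u$ & the gadget of $u$\\
$uv\in E$ with $u,v\in C$ & $c_uc_v,\ c_vc_u$ & $\{x_u,y_u\}$ joined to $\{x_v,y_v\}$\\
$uv\in E$ with $u\in C$, $v\in I$ & $b_vc_u,\ c_ua_v$ & $\{x_u,y_u\}$ joined to $\{x_v,y_v\}$
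\end{tabular}
\end{center}
Each row produces exactly the stated edges. In the first row, the only $b_v$
that precedes an $a_v$ is $y_v$, and the only $a_v$ that follows it is $x_v$.
The second row is read off the block $c_ua_u^3b_u^3c_u$, and the third is
immediate. In the fourth row, the only $b_v$ before the middle part is $y_v$,
and the only $a_v$ after it is $x_v$. Since no edge of $G$ has both ends in
$I$, these are all the edges of $H$. Hence $\ell(H)\le 2n+\tau(G)$.

\medskip\noindent\textbf{Backward Direction.}
Let $(\prec,\lambda,D)$ be any letter representation of $H$ over an alphabet
$\Sigma$. We find a vertex cover $C$ of $G$ with $|\Sigma|\ge 2n+|C|$. For each
root $r$, let $m(r)$ be the middle vertex of $T(r)$ in the order $\prec$.

\begin{claim}\label{cl:reserved}
No vertex outside $T(r)\cup\{r\}$ has the letter of $m(r)$.
\end{claim}

\begin{proof}
Such a vertex $z$ would have no neighbor in $T(r)$. The first and the last
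vertex of $T(r)$ would then both distinguish $m(r)$ and $z$. By
Lemma~\ref{lem:between}, they would lie on the same side of $m(r)$, which they
do not.
\end{proof}

Thus the $2n$ letters $\lambda(m(r))$ are distinct; call them \emph{reserved}.
Call a root \emph{cheap} if its letter is reserved. By
Claim~\ref{cl:reserved}, a cheap root $r$ has the letter of its own $m(r)$.
Split the cheap roots into two sets: $L$ contains those with $r\prec m(r)$, and
$R$ contains those with $m(r)\prec r$.

\begin{claim}\label{cl:independent}
Both $L$ and $R$ are independent sets of $H$.
\end{claim}

\begin{proof}
Let $r\prec s$ be adjacent cheap roots. As $s$ distinguishes $r$ and $m(r)$,
Lemma~\ref{lem:between} gives $r\prec s\prec m(r)$. As $r$ distinguishes $s$
and $m(s)$, it also gives $m(s)\prec r\prec s$. So $r\in L$ and $s\in R$.
\end{proof}

\begin{claim}\label{cl:two}
No three roots have the same letter.
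\end{claim}

\begin{proof}
Suppose that the roots $q\prec r\prec s$ do. The vertex $m(r)$ is adjacent to
$r$ but to neither $q$ nor $s$. By Lemma~\ref{lem:between}, it lies both
between $q$ and $r$ and between $r$ and $s$, which is impossible.
\end{proof}

Let $S$ be a largest of the two sets $L$ and $R$. By
Claim~\ref{cl:independent}, the roots in $S$ belong to $|S|$ distinct and
pairwise nonadjacent vertices of $G$. The other vertices of $G$ form a vertex
cover $C$ of size $n-|S|$. At most $2|S|$ of the $2n$ roots are cheap, so at
least $2|C|$ roots have letters that are not reserved. By Claim~\ref{cl:two},
they use at least $|C|$ such letters. Therefore
$|\Sigma|\ge 2n+|C|\ge 2n+\tau(G)$, which completes the proof of
Theorem~\ref{thm:reduction}.\qed

\section{Complexity Results for Lettericity}

\begin{theorem}\label{thm:np}
\LET{} is \NP-complete.
\end{theorem}

\begin{proof}
After unused letters are discarded, a letter representation has polynomial
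size, and it can be verified by inspecting each pair of vertices. So the
problem is in \NP. By Theorem~\ref{thm:reduction}, the map
$(G,t)\mapsto(H,2n+t)$ is a polynomial-time reduction from \VC.
\end{proof}

This finishes the proof of the main result. We record two further consequences
of the reduction. The first was proved in~\cite{FerGMM2026}.

\begin{theorem}\label{thm:eth}
Under the Exponential Time Hypothesis (ETH), no deterministic algorithm decides
in time $2^{o(h)}$ whether an $h$-vertex graph has lettericity at most $k$.
This remains true when $h=6k$.
\end{theorem}

\begin{proof}
Under the ETH, \VC{} on $n$-vertex graphs cannot be decided in time
$2^{o(n)}$~\cite{ImpPatZan2001}. Take an instance $(G,t)$ with $n\ge1$ and
$0\le t\le n$, and put $k=2n+t$, so that $8n\le 6k\le 18n$. Enlarge one
triangle $T(r)$ to a clique, still joined only to $r$, until $H$ has exactly
$6k$ vertices. We still have $\ell(H)=2n+\tau(G)$: in the forward direction the
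letter of $T(r)$ is repeated more often, and in the backward direction we take
for $m(r)$ any vertex of $T(r)$ other than its first and its last. An algorithm
as in the statement would thus decide $(G,t)$ in time $2^{o(n)}$.
\end{proof}

\begin{theorem}\label{thm:ptas}
Unless $\mathsf{P}=\NP$, the problem of finding a letter representation with
the fewest letters has no polynomial-time approximation scheme, even on graphs
of maximum degree at most $10$.
\end{theorem}

\begin{proof}
Unless $\mathsf{P}=\NP$, minimum vertex cover has no such scheme on graphs of
maximum degree at most $3$~\cite{AliKan2000}. Let $G$ be such a graph, with its
isolated vertices removed. Every vertex lies in a minimum vertex cover or has a
neighbor in it, so $n\le4\tau(G)$. The degrees in $H$ are at most
$1+2\cdot3+3=10$. Given a representation of $H$ with at most
$(1+\varepsilon)\ell(H)$ letters, the backward direction finds in polynomial
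time a vertex cover of $G$ of size at most
\[
  (1+\varepsilon)\bigl(2n+\tau(G)\bigr)-2n\le(1+9\varepsilon)\,\tau(G).
\]
A scheme for lettericity would therefore give one for minimum vertex cover.
\end{proof}

\section{Conclusions}

The \NP-completeness of \LET{} follows from the identity $\ell(H)=2n+\tau(G)$,
whose proof needs nothing about letter graphs beyond Lemma~\ref{lem:between}.
The two earlier papers contain additional results that we have not reproved:
\cite{FerGMM2026} also treats three extension problems and the dual
parameterization, and~\cite{Vat2026} obtains hardness on four-colorable
comparability graphs, a class to which our graphs $H$ need not belong.

Two questions suggest themselves. First, how far can the degree bound in
Theorem~\ref{thm:ptas} be lowered? Second, is lettericity hard to approximate
within every constant factor? Our construction cannot show this, because
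$\ell(H)$ always lies between $2n$ and $3n$.

\end{document}
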